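\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\II}{\mathbb I}
\newcommand{\sa}{\mathsf a}
\newcommand{\se}{\mathsf e}
\newcommand{\sE}{\mathsf E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Terminal rotation of a fluid-filled rigid body]{On the terminal rotation of a fluid-filled rigid body and the flip-over phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A free rigid body with a cavity full of viscous incompressible fluid ends in a permanent rotation. If its moments of inertia are distinct, there are two stable terminal rotations, of opposite orientation. We determine which one is attained in two limits: large viscosity, and a heavy, nearly isotropic solid at arbitrary viscosity. The outcome is decided by the fractional part of an explicit phase. The law holds for every Leray--Hopf solution and every cavity, with Navier or no-slip conditions. It proves the viscosity-induced flip-over observed numerically by Galdi, Mazzone and Zunino, shows that it recurs infinitely often, and gives the probability of each outcome.

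For large Reynolds numbers we prove an intermediate value theorem for weak solutions. It yields infinitely many flips as the fluid density tends to zero and, for a light fluid in a spherical cavity with slip, as the viscosity tends to zero.
\end{abstract}

\maketitle

\section{Introduction and formulation of the problem}

We study the inertial motion of a system $\mathcal S$ formed by a rigid body and a viscous incompressible fluid that fills a cavity in it. Zhukovskii \cite{Zh} predicted that $\mathcal S$ always ends in a permanent rotation. This was established for no-slip conditions in \cite{DGMZ,Ga,MPS1}, and for Navier conditions by Mazzone, Pr\"uss and Simonett \cite{MPS}. These works also show that only the rotations about the axis of largest moment of inertia are stable.

The question of which rotation is attained remains. When the three moments of inertia are distinct, the major axis can end up parallel or antiparallel to the angular momentum. The known criteria \cite{DGMZ,Ga} decide between these outcomes only if the initial energy is already below that of the rotation about the intermediate axis. Above this level the body tumbles. In that range Galdi, Mazzone and Zunino \cite[Section 9.3]{GMZ} found numerically that the terminal orientation is reversed when the viscosity passes a critical value, all other data being fixed. They called this the \emph{flip-over} phenomenon and left its analysis open. The same uncertainty is a practical problem for spinning spacecraft \cite{RB}.

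Related effects are understood for ordinary differential equations. Chernousko \cite{Ch} derived an approximate finite-dimensional model of $\mathcal S$ for large viscosity; see also \cite{BV}. The probabilistic description of separatrix crossing goes back to Arnold \cite{Ar}. It was justified by Neishtadt \cite{Ne} and applied to bodies of changing shape in \cite{BN}. Closest to our work are the formulas for the phase at the crossing in \cite{BH} and, with complete proofs for smooth finite-dimensional systems, in Neishtadt and Okunev \cite{NO}. These results do not apply to $\mathcal S$, whose weak solutions are not known to be regular or unique. Moreover, the outcome depends on terms that the first-order model omits, and on the initial state of the fluid.

In this paper we prove the flip-over phenomenon for the full equations. The main result is Theorem~\ref{th:main}. For large viscosity $\nu$, it provides numbers $\Theta>0$, $\Theta_1\in\R$ and $p\in(0,1)$, computed from steady linear Stokes problems, such that \emph{every} Leray--Hopf solution with given tumbling data ends
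\[
\text{parallel if }\ \{\Theta\nu+\Theta_1\}\in(0,p),\qquad
\text{antiparallel if }\ \{\Theta\nu+\Theta_1\}\in(p,1).
\]
Here $\{\cdot\}$ is the fractional part, and windows of width $o(1)$ around $0$, $p$ and $1$ are excluded. The initial fluid velocity is any field of finite energy. Thus there are infinitely many critical viscosities, in an asymptotically periodic pattern. The number $p$ is the probability of the parallel outcome, and it differs from $1/2$ when a certain coefficient of the cavity is nonzero. A law of the same form holds at \emph{any} viscosity if the solid is heavy and nearly isotropic and the fluid is initially at relative rest. In that limit flips occur in every interval of viscosities (Corollary~\ref{cor:II}).

We then turn to regimes in which the fluid may be turbulent. We attach to each weak solution an integer, which counts the quarter turns made before the motion settles, and prove an intermediate value theorem for it (Theorem~\ref{th:ivt}). The idea of obtaining connectedness from approximate solutions is of Kneser type; compare \cite[Section 4.4]{Ze}. As a consequence, both orientations occur for every viscosity and every density (Corollary~\ref{cor:loop}). They alternate infinitely often as the density tends to zero and, for a light fluid in a ball with slip, as $\nu\to0$ (Theorem~\ref{th:large}).

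The results for large Reynolds numbers assert the existence of a weak solution with a prescribed outcome, whereas Theorem~\ref{th:main} concerns all weak solutions. We do not prove that an excluded window contains only one critical viscosity, and the limit $\nu\to0$ in a general cavity remains open.

The paper is organized as follows. Section~\ref{se:energy} describes the energy and the equilibria. Section~\ref{se:weak} contains the intermediate value theorem. In Section~\ref{se:fluid} we expand the fluid velocity, and in Section~\ref{se:terminal} we determine the terminal rotation. Section~\ref{se:large} deals with large Reynolds numbers.

\medskip
Let $\Omega\subset\R^3$ be the cavity, a bounded domain with $C^3$-boundary $\Gamma$ and outer normal $n$. We use the central frame of inertia $\se_1,\se_2,\se_3$ of $\mathcal S$, in which the inertia tensor is $\II={\rm diag}[\lambda_1,\lambda_2,\lambda_3]$. We assume throughout that $\lambda_1<\lambda_2<\lambda_3$. Let $v$ be the relative velocity of the fluid, $\rho$ its density, $\mathsf p$ the modified pressure, and $M$ the total angular momentum. With
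\[
\sa=\II^{-1}M,\qquad \omega=\rho\,\II^{-1}\int_\Omega x\times v\,dx,
\]
the angular velocity of the solid is $\sa-\omega$, and the equations of motion are
\begin{equation}\label{problem}
\begin{aligned}
\partial_tv+v\cdot\nabla v+(\dot\sa-\dot\omega)\times x+2(\sa-\omega)\times v&=\nu\Delta v-\nabla\mathsf p&&\text{in }\Omega,\\
{\rm div}\,v&=0&&\text{in }\Omega,\\
(v|n)=0,\qquad 2P_\Gamma(D(v)n)+\beta v&=0&&\text{on }\Gamma,\\
\dot M&=M\times(\sa-\omega),\\
(v(0),M(0))&=(v_0,M_0).
\end{aligned}
\end{equation}
Here $D(v)$ is the symmetric gradient and $P_\Gamma$ the tangential projection. The inverse slip length $\beta\in(0,\infty]$ is fixed, so that the friction coefficient of \cite{MPS} is $\zeta=\beta\nu$. The value $\beta=\infty$ stands for $v=0$ on $\Gamma$. The modulus $m=|M|$ is conserved, and we fix $m>0$.

We write $(\cdot|\cdot)$ for the Euclidean product, and $(\cdot|\cdot)_\Omega$, $|\cdot|_\Omega$ for the product and norm of $L_2(\Omega)$. Let $H=L_{2,\sigma}(\Omega)$, with Helmholtz projection $\mathbb P$. Let $V=H\cap H^1_2(\Omega)^3$ and
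\[
b(u,w)=2(D(u)|D(w))_\Omega+\beta(u|w)_\Gamma .
\]
If $\beta=\infty$, the elements of $V$ are required to vanish on $\Gamma$ and the last term is dropped. By Korn's inequality, $|v|_V=b(v,v)^{1/2}$ is equivalent to the $H^1_2$-norm. The form $b$ defines the Stokes operator $A:V\to V'$. For $u,w,\varphi\in V$,
\begin{equation}\label{trilinear}
(u\cdot\nabla w|w)_\Omega=0,\qquad |(u\cdot\nabla w|\varphi)_\Omega|\le C|u|_V|w|_V|\varphi|_V .
\end{equation}
Finally, we set
\[
R\xi=\mathbb P(\xi\times x),\qquad R^*v=\int_\Omega x\times v\,dx,\qquad B=I-\rho R\,\II^{-1}R^* .
\]
The map $R:\R^3\to H$ is injective, because ${\rm curl}(\xi\times x)=2\xi$. For every physical configuration, $B$ is positive definite on $H$ \cite[Lemma 2.1]{MPS}. When $\rho$ varies with $\II$ fixed, we take $\rho\le\rho_0$ for a physical value $\rho_0$, so that $B$ is uniformly positive definite. The letters $c,C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$.

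\section{Energy and equilibria}\label{se:energy}

Let $J={\rm diag}[\mu_1,\mu_2,\mu_3]$ with $\mu_1>\mu_2>\mu_3$. Unless stated otherwise, $J=\II^{-1}$. On the sphere $S=\{|M|=m\}$ we put
\[
h(M)=\tfrac12(JM|M),\qquad X(M)=M\times JM,\qquad h_i=\tfrac12\mu_im^2 .
\]
The zeros of the Euler field $X$ are $\pm m\se_i$, and the equilibria of \eqref{problem} are $(0,\pm m\se_i)$. The kinetic energy of $\mathcal S$ is
\[
\sE(v,M)=h(M)+\tfrac\rho2(Bv|v)_\Omega .
\]
We shall often use the barrier property
\begin{equation}\label{barrier}
M_3=0\quad\Longrightarrow\quad h(M)\ge h_2 .
\end{equation}

On $S\setminus\{\pm m\se_1\}$ we define an angle $\theta$ by $M_2=-r\cos\theta$, $M_3=r\sin\theta$, $r>0$. Set $\gamma=(\mu_1-\mu_2)\cos^2\theta+(\mu_1-\mu_3)\sin^2\theta$. Then
\begin{equation}\label{coordinates}
\gamma r^2=2(h_1-h),\qquad \gamma M_1^2=2(h-h_2)+m^2(\mu_2-\mu_3)\sin^2\theta .
\end{equation}
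If a curve in $S$ satisfies $\dot M=X(M)+M\times z$, a direct computation gives
\begin{equation}\label{h-theta}
\dot h=-(z|X),\qquad \dot\theta=\gamma M_1+(z|g),\qquad\text{where } g=\nabla\theta\times M .
\end{equation}
The field $g$ is bounded on $\{h\le h^*\}$ for each $h^*<h_1$. In \eqref{problem} we have $z=-\omega$.

The \emph{tumbling region} is
\[
\cU=\{M\in S:\ M_1>0,\ h_2<h(M)<h_1\}.
\]
The corresponding region with $M_1<0$ is reduced to $\cU$ by a half turn of the frame about $\se_3$. We use $(h,\theta)$ as coordinates on $\cU$ and abbreviate $k=h-h_2$. By \eqref{coordinates}, on $\cU\cap\{h\le h^*\}$,
\begin{equation}\label{geometry}
M_1^2\asymp k+\sin^2\theta,\qquad |X|\asymp M_1,\qquad |\partial_hM|\le C/M_1 .
\end{equation}

\section{Weak solutions and related properties}\label{se:weak}

\begin{definition}
A \emph{weak solution \`a la Leray--Hopf} of \eqref{problem} is a pair
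\[
v\in C_w([0,\infty);H)\cap L_{2,loc}([0,\infty);V),\qquad M\in C^1([0,\infty);S)
\]
with initial value $(v_0,M_0)$ and the following properties. It satisfies $\dot M=M\times(\sa-\omega)$ and, for all $\varphi\in V$,
\begin{equation}\label{weak}
\tfrac{d}{dt}(Bv+R\sa|\varphi)_\Omega+\nu b(v,\varphi)+(v\cdot\nabla v+2(\sa-\omega)\times v|\varphi)_\Omega=0 .
\end{equation}
Moreover, for $s=0$ and almost all $s>0$ (the \emph{admissible} times), and all $t\ge s$,
\begin{equation}\label{energy}
\sE(t)+\rho\nu\int_s^t|v|_V^2\,d\tau\le \sE(s).
\end{equation}
\end{definition}

Differential inequalities derived from \eqref{energy} are understood in the same integrated sense, in which Gronwall's lemma remains valid. Let $e(t)$ be the infimum of $\sE(s)$ over the admissible $s\le t$. Then $h\le\sE\le e$ everywhere, $e=\sE$ almost everywhere, and $e$ satisfies \eqref{energy} for all $s\le t$.

Weak solutions exist for all data in $H\times S$ \cite[Theorem 4.4]{MPS}, \cite{DGMZ}. We need their construction. Fix an increasing sequence of finite-dimensional subspaces $V_N\subset V$ with dense union and $R^*V_1=\R^3$; this is possible because $R$ is injective. The \emph{approximate solution} of order $N$ is defined by requiring $v(t)\in V_N$, imposing \eqref{weak} for $\varphi\in V_N$, and replacing $v_0$ by its $(B\cdot|\cdot)_\Omega$-orthogonal projection onto $V_N$. It satisfies \eqref{energy} with equality, exists globally, and depends continuously on $(\nu,\rho,v_0,M_0)$.

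If $N\to\infty$ and these parameters converge in $(0,\infty)\times(0,\rho_0]\times H\times S$, then a subsequence converges to a weak solution for the limit parameters, and $M$ converges locally uniformly. This is Hopf's compactness argument. The energy bounds and the equicontinuity of $(Bv+R\sa|\varphi)_\Omega$ for $\varphi\in\bigcup V_N$ give convergence of $v$ weakly in $H$ at each time and strongly in $L_{2,loc}([0,\infty);H)$. This suffices to pass to the limit in \eqref{weak} and \eqref{energy}.

The next two lemmas apply to weak and to approximate solutions. Their constants are uniform for $\nu\le\nu^*$, $\rho\le\rho_0$ and $\sE(0)\le E^*$. The first is a quantitative form of Zhukovskii's observation that a fluid at relative rest forces a constant angular velocity.

\begin{lemma}\label{le:diss}
For every $\delta>0$ and every sufficiently small $\tau>0$ there is $c>0$ such that
\[
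|X(M(s))|\ge\delta\quad\Longrightarrow\quad\int_s^{s+\tau}|v|_V^2\,dt\ge c .
\]
\end{lemma}

\begin{proof}
By \eqref{energy}, $|\omega|\le C\rho|v|_\Omega\le C$. Hence $|\dot M|\le C$, and for small $\tau$ we have $|X(M(t))-X(M(s))|\le\delta/2$ on $[s,s+\tau]$. Let $\xi$ be the direction of $X(M(s))$, and choose $\varphi\in V_1$ with $R^*\varphi=\II\xi$ and $|\varphi|_V\le C$. Then \eqref{weak} and \eqref{trilinear} give
\[
\Big|\tfrac d{dt}\big[(Bv|\varphi)_\Omega+(M|\xi)\big]\Big|\le C(|v|_V+|v|_V^2).
\]
Integrate against a fixed bump $\chi\ge0$ of integral one, translated to $(s,s+\tau)$. Move the derivative of $(Bv|\varphi)_\Omega$ onto $\chi$ and use $\dot M=X-M\times\omega$. This yields
\[
\frac\delta2\le\int\chi\,(X(M)|\xi)\,dt\le C_\tau\int_s^{s+\tau}(|v|_V+|v|_V^2)\,dt,
\]
and the assertion follows from the Cauchy--Schwarz inequality.
\end{proof}

Since $\int_0^\infty|v|_V^2\,dt<\infty$, the lemma gives $X(M(t))\to0$. Hence $M(t)$ converges to one of the points $\pm m\se_i$. Then $e-h$ converges, and its limit is zero because it is integrable. So $|v(t)|_\Omega\to0$. This recovers the part of the convergence theorems of \cite{DGMZ,MPS} that we need.

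Suppose that $\sup_th(M(t))<h_1$, which is automatic if $\sE(0)<h_1$. After a choice of $\theta(0)$, the angle $\theta(t)$ is a continuous real function, and we define the \emph{index} of the solution by
\[
\ind=\frac2\pi\lim_{t\to\infty}\theta(t)\in\Z .
\]
The terminal momentum is $-m\se_2$, $m\se_3$, $m\se_2$ or $-m\se_3$ according as $\ind\equiv0,1,2$ or $3\pmod 4$.

We call the intervals $[\pi/8,3\pi/8]+i\pi/2$, $i\in\Z$, \emph{sectors}. A sector is \emph{crossed} during $[s,t]$ if it is contained in $\theta([s,t])$.

\begin{lemma}\label{le:sector}
Let $E^*<h_1$.
\begin{enumerate}
\item[(a)] There is $c_0>0$ such that $e(s)-e(t)\ge c_0\rho\nu$ times the number of sectors crossed during $[s,t]$. In particular,
\begin{equation}\label{winding}
|\theta(t)-\theta(s)|\le\pi+C\,\frac{e(s)-e(t)}{\rho\nu}.
\end{equation}
\item[(b)] For $\eta>0$ there is $T$, uniform for $\rho\nu$ bounded away from zero, such that $e(T)\le h_2+\eta$.
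\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $h\le E^*$, we have $r\ge c$ and $|\dot\theta|\le C$. For each crossed sector there is therefore a time interval of length at least some fixed $\tau$ during which $\theta$ lies in that sector. There $|X|\ge c|M_2M_3|\ge c$. These intervals are disjoint, so Lemma~\ref{le:diss} and \eqref{energy} give the claim.

(b) Suppose $e(T)>h_2+\eta$. At almost every $t<T$, either $\rho(Bv|v)_\Omega\ge\eta$ or $h_2+\eta/2\le h\le E^*$. In the first case $|v|_V\ge c$, and in the second $|X|\ge c$. By Lemma~\ref{le:diss}, every subinterval of $[0,T]$ of a fixed length $2\tau$ contributes at least $c$ to $\int|v|_V^2\,dt$. Now \eqref{energy} bounds $T$.
\end{proof}

\begin{theorem}\label{th:ivt}
Let $(\nu,\rho,v_0,M_0)$ and the initial angle depend continuously on $s\in[0,1]$, with $\sE(v_0,M_0)<h_1$ for all $s$. There are weak solutions $u^0$ for $s=0$ and $u^1$ for $s=1$ such that every integer between $\ind u^0$ and $\ind u^1$ is the index of a weak solution for some $s\in[0,1]$. If the parameters $(\nu,\rho,v_0,M_0)$ at $s=0$ and $s=1$ coincide, one can take $u^0=u^1$.
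\end{theorem}

\begin{proof}
Let $\theta_N(t;s)$ be the angle of the approximate solution. Along a subsequence, the approximate solutions for $s=0$ and $s=1$ converge to weak solutions $u^0$ and $u^1$. Let $j$ lie strictly between their indices, and put $\theta^*=j\pi/2$. For every large $T'$ and all large $N$, the number $\theta^*$ lies between $\theta_N(T';0)$ and $\theta_N(T';1)$. By continuity,
\begin{equation}\label{hit}
\theta_N(T';s)=\theta^*\quad\text{for some }s=s(N,T').
\end{equation}
Fix $0<\eta<c_0\min_s\rho\nu$, and let $T$ be as in Lemma~\ref{le:sector}(b). Any weak or approximate solution under consideration that crosses a sector after time $T$ satisfies $e<h_2$ from then on. By \eqref{barrier}, its angle can afterwards neither equal nor converge to a multiple of $\pi$.

Let $j$ be odd. Fix a large $T'\ge T$ and let $N\to\infty$ in \eqref{hit}. We obtain a weak solution with $\theta(T')=\theta^*$. To reach or approach $\theta^*\pm\pi/2\in\pi\Z$, it would first have to cross a sector, and we have just excluded this. Its index is therefore $j$.

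Let $j$ be even. Apply \eqref{hit} along sequences $T_i'\to\infty$ and $N_i\to\infty$. Since $\theta^*\in\pi\Z$, no sector is crossed during $[T,T_i']$, so $|\theta_{N_i}-\theta^*|\le3\pi/8$ on this interval. A subsequence converges to a weak solution with $|\theta-\theta^*|\le3\pi/8$ on $[T,\infty)$. Its index is $j$.
\end{proof}

\begin{corollary}\label{cor:loop}
Let $\nu$ and $\rho$ be arbitrary. Let $v_0\in H$ and $h_0>h_2$ satisfy $h_0+\frac\rho2(Bv_0|v_0)_\Omega<h_1$. Then each of $\pm m\se_3$, $\pm m\se_2$ is the terminal momentum of a weak solution issuing from $(v_0,M_0)$, for some $M_0\in\cU$ with $h(M_0)=h_0$.
\end{corollary}

\begin{proof}
Let $M_0(s)$ have coordinates $(h_0,2\pi s)$. Then $u^0=u^1$, and the two indices differ by $4$.
\end{proof}

\section{The motion of the fluid}\label{se:fluid}

In this section and the next, we fix $J$ and $M_0\in S$, put $h_0=h(M_0)$, and let $\eps\to0$ in one of two regimes.
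\begin{enumerate}
\item[(I)] \emph{Large viscosity.} Here $\nu=1/\eps$, $\II^{-1}=J$, and $v_0\in H$ is arbitrary. After dividing $\II$ and $M$ by $\rho$, we may take $\rho=1$.
\item[(II)] \emph{Heavy, nearly isotropic solid.} Here $\nu>0$ is arbitrary, $\rho=\eps$, $\II^{-1}=I+\eps J$, and $v_0=0$. We use $\eps t$ as the new time variable and call it $t$ again.
\end{enumerate}
In both cases $h$, $h_i$, $X$ and $\gamma$ are formed with $J$. The angle $\theta$ and the set $\cU$ are the same for $J$ and for $\II^{-1}$. Put $\Lambda=\II^{-1}$ and
\[
(\nu_0,\sigma,\Lambda_0)=(1,\eps,J)\ \text{ in (I)},\qquad(\nu_0,\sigma,\Lambda_0)=(\nu,1,I)\ \text{ in (II)}.
\]
Then the equations take the common form
\begin{equation}\label{common}
\eps(B\dot v+R\Lambda\dot M)+\cF(M,v)=0\ \text{ in }V',\qquad \dot M=Z(M,v),
\end{equation}
where
\begin{align*}
\cF(M,v)&=\nu_0Av+\sigma\big[v\cdot\nabla v+2\Lambda(M-\rho R^*v)\times v\big],\\
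Z(M,v)&=X(M)-M\times\Lambda R^*v .
\end{align*}
The normalized energy $\mathcal E=h+\frac12(Bv|v)_\Omega$ equals $\sE$ in (I) and $(\sE-m^2/2)/\eps$ in (II). It satisfies
\begin{equation}\label{common-energy}
\eps\tfrac d{dt}\mathcal E+\nu_0|v|_V^2\le0 .
\end{equation}

Define $\cL(M):V\to V'$ by $\cL(M)=A$ in (I), and by $\cL(M)w=\nu Aw+2M\times w$ in (II). By the Lax--Milgram lemma, $\cL(M)$ is invertible, and the inverse depends smoothly on $M$. We set
\[
\psi_1(M)=-\cL(M)^{-1}R\Lambda_0X(M),\qquad Q(M)=\Lambda_0R^*\cL(M)^{-1}R\Lambda_0 .
\]
Since $R$ is injective,
\begin{equation}\label{Q}
(Q(M)\xi|\xi)=\nu_0|\cL(M)^{-1}R\Lambda_0\xi|_V^2\asymp|\xi|^2 .
\end{equation}
In (I) we have $Q=JPJ$, where the constant symmetric matrix $P=R^*A^{-1}R$ depends only on $\Omega$ and $\beta$. For $\beta=\infty$ it is Chernousko's tensor \cite{Ch}.

All estimates below are uniform over weak solutions, and locally uniform in $M_0$ and, in (II), in $\nu$.

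\begin{lemma}\label{le:slave}
There is a smooth map $\psi_2:S\to V$ such that, for small $\eps$, every weak solution satisfies
\[
|v(t)-\eps\psi_1(M(t))-\eps^2\psi_2(M(t))|_\Omega\le C(|v_0|_\Omega+\eps)e^{-ct/\eps}+C\eps^3,\qquad t\ge0 .
\]
\end{lemma}

\begin{proof}
Let $\bar v=\eps\psi_1+\eps^2\psi_2$, and denote by $\bar v'$ its differential on $S$. The residual
\[
\mathcal R(M)=\eps(B\bar v'+R\Lambda)Z(M,\bar v)+\cF(M,\bar v)
\]
is a polynomial in $\eps$ with values in $V'$ and without constant term. The coefficient of $\eps$ is $R\Lambda_0X+\cL\psi_1=0$. The coefficient of $\eps^2$ has the form $\cL\psi_2+f$, where $f:S\to V'$ is smooth and does not involve $\psi_2$. We choose $\psi_2=-\cL^{-1}f$. Then $|\mathcal R|_{V'}\le C\eps^3$.

Put $w=v-\bar v(M)$. We compare $v$ with $\bar v(M)$ as in the proof of weak--strong uniqueness. By \eqref{h-theta}, $\dot h=(\Lambda R^*v|X)=(R\Lambda\dot M|v)_\Omega$. So \eqref{common-energy} reads
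\[
\tfrac\eps2\tfrac d{dt}(Bv|v)_\Omega+\langle\eps R\Lambda\dot M+\cF(M,v),v\rangle\le0 .
\]
By \eqref{trilinear}, $Bv$ is locally absolutely continuous with values in $V'$. Hence the $C^1$-function $t\mapsto\bar v(M(t))\in V$ may be used as a test function in \eqref{common}. Expanding $(Bw|w)_\Omega$, we obtain
\begin{align*}
\tfrac\eps2\tfrac d{dt}(Bw|w)_\Omega
&\le-\langle\eps(B\bar v'+R\Lambda)Z(M,v)+\cF(M,v),w\rangle\\
&=-\langle\mathcal R,w\rangle+\eps\big((B\bar v'+R\Lambda)(M\times\Lambda R^*w)\big|w\big)_\Omega\\
&\quad-\nu_0|w|_V^2-\sigma\big(w\cdot\nabla\bar v-2\rho(\Lambda R^*w)\times\bar v\,\big|w\big)_\Omega .
\end{align*}
Since $|\bar v|_V\le C\eps$, the right-hand side is at most $-(\nu_0-C\eps)|w|_V^2+C\eps^3|w|_V$. For small $\eps$ it follows that
\[
\eps\tfrac d{dt}(Bw|w)_\Omega+c(Bw|w)_\Omega\le C\eps^6 .
\]
Gronwall's lemma completes the proof.
\end{proof}

We define the smooth map $z_2:S\to\R^3$ by the expansion
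\[
-\Lambda R^*(\eps\psi_1+\eps^2\psi_2)=\eps QX+\eps^2z_2+O(\eps^3).
\]
We also set $d_0=-(Bv_0|\psi_1(M_0))_\Omega$, which is zero in (II).

\begin{lemma}\label{le:reduced}
Let $t_0=\sqrt\eps$. Every weak solution satisfies $M(t)=M_0+O(\sqrt\eps)$ on $[0,t_0]$, and
\begin{equation}\label{layer}
h(M(t_0))=h_0+\eps d_0+o(\eps).
\end{equation}
For $t\ge t_0$ we have $|v|_\Omega\le C\eps$ and
\begin{equation}\label{reduced}
\dot M=X+M\times\big(\eps QX+\eps^2z_2+O(\eps^3)\big).
\end{equation}
\end{lemma}

\begin{proof}
Only \eqref{layer} is not immediate from Lemma~\ref{le:slave}. In (II), $|\dot h|\le C|v|_\Omega\le C\eps$ for all $t$, which suffices.

In (I), Lemma~\ref{le:slave} and \eqref{common-energy} give $\int_0^{t_0}(|v|_\Omega+|v|_V^2)\,dt\le C\eps$. Test \eqref{common} with $\varphi=\psi_1(M_0)$, for which $b(v,\varphi)=-(JR^*v|X(M_0))$. We find
\begin{align*}
h(M(t_0))-h_0&=\int_0^{t_0}(JR^*v|X(M_0))\,dt+O(\eps^{3/2})\\
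&=\eps\big[(Bv+RJM|\varphi)_\Omega\big]_0^{t_0}+O(\eps^{3/2})=\eps d_0+O(\eps^{3/2}).\qedhere
\end{align*}
\end{proof}

\section{The terminal rotation}\label{se:terminal}

Let $M_0\in\cU$ have coordinates $(h_0,\theta_0)$, and fix $h^*\in(h_0,h_1)$. For $h_2<h\le h^*$ we define
\begin{gather*}
F(h,\theta)=\frac{(QX|X)}{\gamma M_1},\qquad F_2(h,\theta)=\frac{F\,(QX|g)-(z_2|X)}{\gamma M_1},\\
G(h)=\int_0^{2\pi}F(h,\theta)\,d\theta,\qquad W(h,\theta)=\frac1{G(h)}\int_0^\theta F(h,\theta')\,d\theta' .
\end{gather*}
To leading order, $\eps G(h)$ is the energy lost in one turn. By \eqref{geometry} and \eqref{Q},
\begin{equation}\label{F}
F\asymp M_1,\qquad |F_2|\le C,\qquad|\partial_hF|\le C/M_1 .
\end{equation}
In particular, $F$, $G$ and $W$ extend continuously to $h=h_2$, and $G\asymp1$. The function $W(h_2,\cdot)$ is Lipschitz and strictly increasing, and $W(h,\theta+2\pi)=W(h,\theta)+1$. Thus $\partial_hW$ is periodic in $\theta$. Integrating the last bound in \eqref{F} over a period gives
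\begin{equation}\label{W}
|\partial_hW|\le C(1+|\log k|).
\end{equation}
For a function $f(h,\theta)$ of period $2\pi$ in $\theta$, we write
\[
[f]=\int_{h_2}^{h_0}\frac1{G(h)}\int_0^{2\pi}f(h,\theta)\,d\theta\,dh .
\]
With $\Psi=F_2/G-F\,\partial_hW$, the constants of the problem are
\begin{equation}\label{constants}
\begin{gathered}
\Theta=\int_{h_2}^{h_0}\frac{dh}{G(h)},\qquad
\Theta_1=W(h_0,\theta_0)+\frac{d_0}{G(h_0)}+[\Psi],\\
p=W(h_2,\pi)\in(0,1),\qquad T_*=\Big[\frac1{\gamma M_1}\Big].
\end{gathered}
\end{equation}
They do not depend on $\eps$. By dominated convergence they are continuous in $M_0$ and, in (II), in $\nu$. Finally, let $t_c=\inf\{t:\mathcal E(t)<h_2\}$ be the time at which the tumbling ends.

\begin{theorem}\label{th:main}
Assume {\rm(I)} or {\rm(II)}, let $M_0\in\cU$, and put
\[
\phi_\eps=\Theta/\eps+\Theta_1 .
\]
For every $\eta>0$ there is $\eps_0>0$ such that the following holds for $\eps<\eps_0$, $\ell\in\Z$, and every weak solution of \eqref{problem}.
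\begin{enumerate}
\item[(a)] If $\ell+\eta\le\phi_\eps\le\ell+p-\eta$, then $\ind=4\ell+1$ and $(v,M)\to(0,m\se_3)$.
\item[(b)] If $\ell+p+\eta\le\phi_\eps\le\ell+1-\eta$, then $\ind=4\ell+3$ and $(v,M)\to(0,-m\se_3)$.
\end{enumerate}
In both cases $|\eps t_c-T_*|\le\eta$. The number $\eps_0$ is locally uniform in $M_0$ and, in {\rm(II)}, in $\nu$.
\end{theorem}

\begin{proof}
\emph{Step 1: a scalar equation.}
By Lemma~\ref{le:reduced}, $M(t_0)\in\cU$ and $h(M(t_0))<h^*$. As long as $h_2+\eps^{3/2}\le h\le h^*$, we have $M_1\ge c\eps^{3/4}$ by \eqref{geometry}. There \eqref{h-theta} and \eqref{reduced} give
\begin{align*}
\dot h&=-\eps(QX|X)-\eps^2(z_2|X)+O(\eps^3M_1)=-\eps(QX|X)\,(1+O(\eps^{1/4})),\\
\dot\theta&=\gamma M_1+\eps(QX|g)+O(\eps^2)=\gamma M_1(1+O(\eps)).
\end{align*}
Hence $h$ decreases and $\theta$ increases until a finite time $t_1$ at which $k=\eps^{3/2}$. Put $\theta_1=\theta(t_1)$. We take $\theta\in[\theta(t_0),\theta_1]$ as the independent variable. Dividing the two equations and using $F\asymp M_1$, we get
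\begin{equation}\label{scalar}
\frac{dh}{d\theta}=-\eps F+\eps^2F_2+O(\eps^3)=-\eps F\,(1+O(\eps^{1/4})).
\end{equation}
Since $c|\sin\theta|\le F\le C$, each full turn lowers $h$ by an amount between $c\eps$ and $C\eps$. Consequently,
\begin{equation}\label{turns}
\theta_1-\theta(t_0)\le C/\eps,\qquad k(\theta)\ge\max\{\eps^{3/2},\,c\eps(\theta_1-\theta-2\pi)\}.
\end{equation}

\emph{Step 2: averaging.}
Let $f$ be continuous for $h_2<h\le h^*$ and periodic in $\theta$, with $|f|\le Ck^{-1/2}$. We claim that
\begin{equation}\label{average}
\eps\int_{\theta(t_0)}^{\theta_1}f(h(\theta),\theta)\,d\theta=[f]+o(1).
\end{equation}
Fix a small $\delta>0$. By \eqref{turns}, the part of the integral where $k\le\delta$ is bounded by
\[
C\eps\cdot\eps^{-3/4}+C\eps\int_0^{C\delta/\eps}(\eps y)^{-1/2}\,dy\le C(\eps^{1/4}+\delta^{1/2}).
\]
The corresponding part of $[f]$ is also $O(\delta^{1/2})$.

On $\{k\ge\delta\}$ the functions $f$ and $F$ are uniformly continuous. A turn that starts at level $h$ lowers this level by $\eps(G(h)+o(1))$, by \eqref{scalar}. It contributes $\eps\int_0^{2\pi}f(h,\theta)\,d\theta+o(\eps)$ to the integral. Up to $o(1)$, the sum over the $O(1/\eps)$ turns is therefore a Riemann sum for the part of $[f]$ with $k\ge\delta$. Letting first $\eps\to0$ and then $\delta\to0$ proves \eqref{average}.

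\emph{Step 3: the phase.}
Consider
\[
\mathcal I(\theta)=\int_{h_2}^{h(\theta)}\frac{dh'}{G(h')}+\eps W(h(\theta),\theta).
\]
We have $\partial_\theta W=F/G$, so the terms of order $\eps$ cancel in $d\mathcal I/d\theta$. By \eqref{scalar} and \eqref{W},
\[
\frac{d\mathcal I}{d\theta}=\eps^2\Psi+O(\eps^3|\log\eps|).
\]
The function $\Psi$ satisfies the hypotheses of Step 2, by \eqref{F} and \eqref{W}. Hence \eqref{turns} and \eqref{average} yield
\[
\mathcal I(\theta_1)-\mathcal I(\theta(t_0))=\eps[\Psi]+o(\eps).
\]
By Lemma~\ref{le:reduced},
\[
\mathcal I(\theta(t_0))=\Theta+\eps d_0/G(h_0)+\eps W(h_0,\theta_0)+o(\eps).
\]
By \eqref{W} and $k(\theta_1)=\eps^{3/2}$, we also have $\mathcal I(\theta_1)=\eps W(h_2,\theta_1)+o(\eps)$. Combining the three relations, we arrive at
\begin{equation}\label{phase}
W(h_2,\theta_1)=\phi_\eps+o(1).
\end{equation}

\emph{Step 4: capture.}
The function $W(h_2,\cdot)$ is Lipschitz and increasing. It takes the values $\ell$ and $\ell+p$ at $2\pi\ell$ and $2\pi\ell+\pi$. In case (a), \eqref{phase} therefore gives
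\[
2\pi\ell+c\eta\le\theta_1\le2\pi\ell+\pi-c\eta .
\]
By \eqref{geometry}, both $M_1$ and $M_3$ are at least $c\eta$ at time $t_1$. Since $|\dot M|\le C$, they remain at least $c\eta/2$ on $[t_1,t_1+\tau]$, with $\tau>0$ depending on $\eta$ but not on $\eps$. On this interval $|X|\ge c_\eta$, so $\dot h\le-c_\eta\eps$ by \eqref{reduced}. As $\mathcal E\le h+C\eps^2$, we obtain for small $\eps$
\[
\mathcal E\le h_2+\eps^{3/2}-c_\eta\eps\tau/2+C\eps^2<h_2\qquad\text{on }[t_1+\tau/2,\,t_1+\tau].
\]
This interval contains admissible times, so $h$ stays below a level smaller than $h_2$ from then on. By \eqref{barrier}, $\theta$ never leaves $(2\pi\ell,2\pi\ell+\pi)$ and cannot converge to an endpoint. Thus $\ind=4\ell+1$. Case (b) is the same, with $M_3<0$.

Finally, $t_1\le t_c\le t_1+\tau$. Applying \eqref{average} to $f=1/(\gamma M_1)$ gives $\eps t_1=T_*+o(1)$. All constants and moduli of continuity used above are locally uniform in the parameters.
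\end{proof}

We first state the consequences for a fixed body and growing viscosity. Put $\alpha_{ij}=\mu_i-\mu_j$.

\begin{corollary}\label{cor:I}
Assume {\rm(I)}, and let $v_0\in H$ and $M_0\in\cU$. As $\nu\to\infty$, the terminal orientation changes infinitely often. Outside a set of viscosities of asymptotic density zero, it is the same for all weak solutions. The viscosities leading to $m\se_3$ have asymptotic density
\begin{equation}\label{p}
p=\frac12+\frac{\sqrt{\alpha_{12}\alpha_{23}}\;Q_{13}}{\alpha_{23}Q_{11}+2\alpha_{13}Q_{22}+\alpha_{12}Q_{33}},\qquad Q=JPJ .
\end{equation}
If $\sE(v_0,M_0)<h_1$, then for all large integers $\ell$ there are critical viscosities
\[
\nu_\ell^-=(\ell-\Theta_1)/\Theta+o(1),\qquad\nu_\ell^+=(\ell+p-\Theta_1)/\Theta+o(1),
\]
for which some weak solution converges to $(0,-m\se_2)$ and to $(0,m\se_2)$, respectively.
\end{corollary}

\begin{proof}
Since $\phi_\eps=\Theta\nu+\Theta_1$, the statements on orientation and density follow from Theorem~\ref{th:main}. For the critical viscosities, apply Theorem~\ref{th:ivt} to the intervals $|\phi_\eps-\ell|\le\eta$ and $|\phi_\eps-\ell-p|\le\eta$. At their endpoints the indices of all weak solutions are $4\ell\mp1$ and $4\ell+2\mp1$, respectively.

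It remains to prove \eqref{p}. We have $p=G_+/(G_++G_-)$, where $G_\pm$ is the time integral of $(QX|X)$ along the orbit of $X$ in $\{h=h_2,\ M_1>0,\ \pm M_3>0\}$. With $y^2=m^2-M_2^2$, these orbits are given by
\[
M_1=y\sqrt{\alpha_{23}/\alpha_{13}},\qquad M_3=\pm y\sqrt{\alpha_{12}/\alpha_{13}},\qquad|\dot M_2|=\sqrt{\alpha_{12}\alpha_{23}}\,y^2 .
\]
Insert $X=(-\alpha_{23}M_2M_3,\ \alpha_{13}M_1M_3,\ -\alpha_{12}M_1M_2)$ and integrate over $M_2\in(-m,m)$. The terms containing $Q_{12}$ and $Q_{23}$ are odd, and we find
\[
G_\pm=\frac{2m^3\sqrt{\alpha_{12}\alpha_{23}}}{3\alpha_{13}}\Big(\alpha_{23}Q_{11}+2\alpha_{13}Q_{22}+\alpha_{12}Q_{33}\pm2\sqrt{\alpha_{12}\alpha_{23}}\,Q_{13}\Big).\qedhere
\]
\end{proof}

In regime (II) the viscosity may be as small as we please.

\begin{corollary}\label{cor:II}
Assume {\rm(II)}, let $M_0\in\cU$, and let $\mathcal J\subset(0,\infty)$ be a compact interval of positive length. For small $\eps$ there are measurable sets $N_\eps^\pm\subset\mathcal J$ such that, for $\nu\in N_\eps^\pm$, every weak solution converges to $(0,\pm m\se_3)$. They satisfy
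\[
|N_\eps^+|\to\int_{\mathcal J}p(\nu)\,d\nu,\qquad|N_\eps^-|\to\int_{\mathcal J}(1-p(\nu))\,d\nu\qquad(\eps\to0).
\]
Moreover, the terminal orientation changes at least $c/\eps$ times as $\nu$ runs through $\mathcal J$.
\end{corollary}

\begin{proof}
The Lax--Milgram lemma in the complexified spaces shows that $Q$ is holomorphic in ${\rm Re}\,\nu>0$, with $|Q|\le C/{\rm Re}\,\nu$. Hence $G$ is holomorphic in $\nu$, and it is bounded away from zero near each positive $\nu$, uniformly for $h\in[h_2,h_0]$. It follows that $\Theta$ is real analytic on $(0,\infty)$. Since $\Theta\ge c\nu$, it is not constant. The continuous function $\phi_\eps$ therefore has oscillation at least $c/\eps$ on $\mathcal J$. By Theorem~\ref{th:main}, this gives the last assertion.

Because $\Theta'$ has only isolated zeros, $\Theta$ maps absolutely continuous measures on $\mathcal J$ to absolutely continuous measures. The Riemann--Lebesgue lemma then gives
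\[
\int_{\mathcal J}f(\nu)\,e^{2\pi ij\phi_\eps(\nu)}\,d\nu\to0
\]
for every continuous $f$ and every integer $j\ne0$. Thus $(\nu,\phi_\eps\bmod1)$ becomes equidistributed in $\mathcal J\times\R/\Z$. Define $N_\eps^\pm$ by the conditions (a) and (b) of Theorem~\ref{th:main}, and let $\eta\to0$ sufficiently slowly.
\end{proof}

\begin{remarks}
(a) The function $M_0\mapsto\Theta$ has no critical points in $\cU$. The last proof therefore also applies when $M_0$ is random with a density on $\cU$. In both regimes, the probability that all weak solutions end at $m\se_3$ tends to $p$. In (I), $p=1/2$ if and only if $P_{13}=0$.

(b) If $h_0<h_2$, then $\mathcal E<h_2$ shortly after time $t_0$, by Lemma~\ref{le:reduced}. For small $\eps$ the sign of $M_3$ is then preserved, and there is no flip.

(c) In the original time, the tumbling lasts $(T_*+o(1))\nu$ in (I) and $(T_*+o(1))\eps^{-2}$ in (II). By scaling, (I) also describes the problem with fixed $\nu$ and $\zeta$ and with data $\eps(v_0,M_0)$. So, for every triaxial configuration, the basins of the two stable rotations alternate infinitely often near the state of rest.
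\end{remarks}

\section{Flip-over at large Reynolds numbers}\label{se:large}

We return to the original variables, with $J=\II^{-1}$. The relative velocity is no longer small, and we make no assumption on its regularity.

\begin{theorem}\label{th:large}
Fix $\II$, $v_0\in H$ and $M_0\in\cU$, with $\theta(0)\in[0,2\pi)$.
\begin{enumerate}
\item[(a)] Let $\Omega$, $\beta$ and $\nu$ be arbitrary. For small $\rho$, every weak solution satisfies $\ind\asymp1/\rho$. Every sufficiently large integer $j$ is the index of a weak solution for some density $\rho_j\asymp1/j$.
\item[(b)] Let $\Omega$ be a ball, let $\beta<\infty$, and let $\rho$ be fixed and sufficiently small. For $0<\nu\le1$, every weak solution satisfies $\ind\asymp1/\nu$. Every sufficiently large integer $j$ is the index of a weak solution for some viscosity $\nu_j\asymp1/j$.
\end{enumerate}
In particular, each of the four rotations $\pm m\se_3$, $\pm m\se_2$ is attained along a sequence $\rho\to0$ in {\rm(a)}, and along a sequence $\nu\to0$ in {\rm(b)}.
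\end{theorem}

\begin{proof}
Put $\kappa=1$ in (a) and $\kappa=\nu$ in (b). The constants below are independent of $\rho$ and, in (b), of $\nu$. For small $\rho$ we have $\sE(0)\le E^*<h_1$.

\emph{Step 1: a priori bounds.} We claim that every weak solution satisfies
\begin{equation}\label{apriori}
|v(t)|_\Omega\le C,\qquad|h(M(t))-h(M_0)|\le C\rho(1+\kappa t).
\end{equation}
In case (a), we subtract $\dot h=\rho(JR^*v|X)$ from \eqref{energy} and obtain
\[
\tfrac12\tfrac d{dt}(Bv|v)_\Omega+\nu|v|_V^2\le C|v|_\Omega .
\]
Hence $|v|_\Omega\le C$ and $|\dot h|\le C\rho$.

In case (b), let $x_c$ be the center of the ball. Then $R\xi=\xi\times(x-x_c)$ belongs to $V$, and $R^*R=\iota I$ with $\iota>0$. Let $\varpi=\sa-\omega$, which is uniformly bounded by \eqref{energy}. Set
\[
u=v+R\varpi=Bv+R\sa,\qquad\sE_s=\tfrac12\big((\II-\rho\iota)\varpi\big|\varpi\big).
\]
Expanding the definitions gives
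\[
\sE=\sE_s+\tfrac\rho2|u|_\Omega^2,\qquad(\II-\rho\iota)\varpi=M-\rho R^*u .
\]
Integration by parts shows that $(v\cdot\nabla v|R\xi)_\Omega=0$ and $(\xi\times v|R\xi)_\Omega=0$ for all $\xi$. Using \eqref{weak} with $\varphi\in R(\R^3)$, and $(\dot M|\varpi)=0$, we deduce
\[
\dot\sE_s=\rho\nu\,b(v,R\varpi),\qquad\text{so that}\qquad|\dot\sE_s|\le C\rho\nu|v|_V .
\]
Subtracting this identity from \eqref{energy} yields
\[
\tfrac d{dt}|u|_\Omega^2+\nu|v|_V^2\le C\nu .
\]
Since $|u|_\Omega^2\le C(1+|v|_V^2)$, Gronwall's lemma gives $|u|_\Omega\le C$. Integration then gives $\nu\int_0^t|v|_V^2\le C(1+\nu t)$. Therefore $|\sE_s(t)-\sE_s(0)|\le C\rho(1+\nu t)$. As $h=\sE_s+O(\rho)$, this proves \eqref{apriori}.

\emph{Step 2: the index.}
Let $t'$ and $t''$ be the first times at which $h=(h(M_0)+h_2)/2$ and $h=h_2+\rho$, respectively. They are finite, because $h$ tends to $h_2$ or $h_3$. For small $\rho$ we have $t'<t''$, and $t'\ge c/(\rho\kappa)$ by \eqref{apriori}.

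By \eqref{h-theta} and \eqref{apriori}, $\dot\theta=\gamma M_1+O(\rho)$. By \eqref{coordinates}, $M_1\ge c$ on $[0,t']$ and $M_1\ge c\sqrt\rho$ on $[0,t'']$. Hence $\dot\theta\ge c$ on the first interval and $\dot\theta\ge0$ on the second. It follows that
\[
\theta(t'')\ge c/(\rho\kappa).
\]

After time $t''$ the body may turn backwards, but only a limited number of times. Indeed, $e(t'')\le h_2+C\rho$ by \eqref{apriori}. At any later time $t$ with $M_3(t)=0$ we have $e(t)\ge h_2$ by \eqref{barrier}, so \eqref{winding} gives $|\theta(t)-\theta(t'')|\le C/\kappa$. On a time interval without zeros of $M_3$, the angle changes by at most $\pi$. Thus, for small $\rho$,
\[
\lim_{t\to\infty}\theta(t)\ge\frac1\kappa\Big(\frac c\rho-C\Big)\ge\frac{c}{2\rho\kappa}.
\]
The upper bound $\lim_{t\to\infty}\theta(t)\le C/(\rho\kappa)$ follows directly from \eqref{winding}.

\emph{Step 3: conclusion.}
Let $y$ stand for $\rho$ in (a) and for $\nu$ in (b); in (b) the constants may now depend on the fixed $\rho$. We have shown that $c/y\le\ind\le C/y$ for all weak solutions with $0<y\le y_0$. Given $j>C/y_0$, apply Theorem~\ref{th:ivt} to the path from $y=y_0$ to $y=c/(2j)$. It provides $y_j$ and a weak solution of index $j$. The two-sided bound then gives $c/j\le y_j\le C/j$.
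\end{proof}

\end{document}
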